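\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand\bbQ{{\mathbb Q}}
\newcommand\bbR{{\mathbb R}}
\newcommand\bbC{{\mathbb C}}
\newcommand\bbS{{\mathbb S}}
\newcommand\bbH{{\mathbb H}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\PO{{\mathfrak{PO}}}
\newcommand\uz{{\underline z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}

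\title[Floer theory in divisor complements: a direct construction]{Monotone Lagrangian Floer theory in smooth divisor complements: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Daemi and Fukaya defined Floer homology for Lagrangians that are monotone in the complement of a smooth divisor. We give a short proof of their theorem. It uses ordinary stable maps and one explicit perturbation of Floer's equation in place of Kuranishi structures.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic manifold. Fix a smooth divisor $\cD$, that is, a closed symplectic submanifold of codimension $2$, with no assumption on its normal bundle. The purpose of this paper is to give a short proof of the main theorem of Daemi and Fukaya's series \cite{DF1,DF2,DF3}. We begin with the terms that occur in its statement.

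\begin{definition}
A closed Lagrangian $L\subset X\setminus\cD$ is {\it monotone in $X\setminus\cD$} if $\omega=c\mu$ on $\pi_2(X\setminus\cD,L)$ for some $c>0$, where $\mu$ is the Maslov index. Its {\it minimal Maslov number} is the infimum of the positive values of $\mu$ on this group. All Hamiltonians and Hamiltonian isotopies in this paper have compact support in $X\setminus\cD$.
\end{definition}

\begin{definition}
The {\it Novikov field} $\Lambda$ consists of the series $\sum a_iT^{\lambda_i}$ with $a_i\in\bbQ$, $\lambda_i\in\bbR$ and $\lambda_i\to+\infty$.
\end{definition}

\begin{introthm}[Daemi--Fukaya]\label{main}
Let $L_0,L_1\subset X\setminus\cD$ be closed, oriented, spin Lagrangians which are monotone in $X\setminus\cD$. Assume that
\begin{enumerate}
\item[(a)] both minimal Maslov numbers exceed $2$, or
\item[(b)] $L_0$ and $L_1$ are Hamiltonian isotopic.
\end{enumerate}
Then counting strips in $X\setminus\cD$ defines a $\Lambda$-vector space $HF(L_1,L_0;X\setminus\cD)$, independent of auxiliary choices, with the following properties.
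\begin{enumerate}
\item Its dimension is at most $\#(L_0\cap L_1)$ when the intersection is transverse.
\item Up to isomorphism, it is unchanged when $L_0$ and $L_1$ are moved by independent Hamiltonian isotopies.
\item If {\rm(b)} holds, or if $\pi_1(L_0)=\pi_1(L_1)=0$, then $\bbQ$ may be used in place of $\Lambda$.
\item For $L_0=L_1=L$ there is a spectral sequence with $E^2$ page $H_*(L;\bbQ)$ converging to $HF(L,L;X\setminus\cD)$.
\end{enumerate}
\end{introthm}

\begin{remark}
We take Lagrangians to be connected and let isotopies carry orientations and spin structures along; see Remark \ref{components} for disconnected Lagrangians. As in \cite{DF3}, conditions (a) and (b) can be weakened to the equality of the two disk potentials.
\end{remark}

Oh's construction for monotone Lagrangians \cite{Oh93} meets two difficulties here. A sequence of strips in $X\setminus\cD$ can develop multiply covered sphere bubbles of negative Chern number. Moreover, we want to retain positivity of intersections, so perturbations should be tangent to $\cD$, and then spheres in $\cD$ need not become regular as curves in $X$. Daemi and Fukaya introduce a new compactification \cite{DF1} and put Kuranishi structures on it by a gluing analysis along $\cD$ \cite{DF2}. They then make these structures and their perturbations compatible with boundaries and forgetful maps \cite{DF3}. We use none of these results.

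We handle the first difficulty by a formula. A map $u$ selects finitely many parametrized round disks in its domain, which we call {\it frames}. They are the sufficiently nondegenerate zeros of certain averages of $u$. The selection commutes with rescaling, so frames follow bubbles, and we arrange that every bubble has one. We place an inhomogeneous term on each frame, and use an ordering of the frames to make these terms independent. The Hardy--Littlewood inequality bounds both the number of frames and the size of the perturbation by the energy. One generic choice therefore serves for all energies, with no induction over moduli spaces.

The second difficulty is handled by counting dimensions. We make spheres in $\cD$ regular only as curves in $\cD$. In a limit of curves that avoid $\cD$, the other components meet $\cD$ only at nodes. The resulting tangency conditions compensate for the missing normal directions, so sphere bubbling has codimension at least $2$. In particular, we never glue at an interior node.

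Several ingredients come from earlier work. Inhomogeneous terms and the graph construction are due to Gromov \cite{Gr} and Ruan--Tian \cite{RT}. Multivalued perturbations with rational weights appear in \cite{FO,Sa}. The closest method is that of Cieliebak--Mohnke \cite{CM}, adapted to Floer theory in \cite{CW}. There a map is marked by its intersections with a Donaldson hypersurface, one averages over orderings of the marked points, and spheres are excluded by dimension. Frames take the place of that hypersurface; they also resemble the quasi components of \cite{DF3}. Our dimension count is a simple case of the one in relative Gromov--Witten theory \cite{IP,Te,DF3}. Xu \cite{Xu} has suggested, within the Kuranishi framework, that ordinary stable maps should suffice in relative problems. What is new here is the perturbation \eqref{nu} and its analysis. The deduction of Floer homology from the counts follows \cite{Fl88,Oh93,Oh96}.

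Section \ref{sec:def} defines the perturbation, states the two results on moduli spaces that we need, and constructs Floer homology in case (a). These results are proved in Sections \ref{sec:reg} and \ref{sec:ends}. Section \ref{sec:two} treats case (b), and Section \ref{sec:main} finishes the proof of Theorem \ref{main}.

\begin{remark}\label{classical}
Besides elliptic theory and the Sard--Smale theorem, we use Floer's description of strips of small energy, recalled in Subsection \ref{sub:ss}, and the following classical facts.
\begin{enumerate}
\item[(I)] {\it Similarity principle} \cite{FHS}. A solution of a real linear Cauchy--Riemann equation is holomorphic in a suitable continuous local trivialization.
\item[(II)] {\it Compactness} \cite{Fr,MS,OhB}. For smoothly convergent tame almost complex structures and Hamiltonian terms, curves of bounded energy subconverge to a broken stable map, without loss of energy or index.
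\item[(III)] {\it Gluing at a chord or a boundary node} \cite{Fl88,Oh93,OhB}. A pair of regular rigid strips with a common chord is the limit of exactly one end of a one-dimensional moduli space. The same is true of a stationary strip with a regular rigid disk through an endpoint of its chord. Subsection \ref{sub:glue} explains why the proof allows our additional term.
\item[(IV)] {\it Signs} \cite[Chapter 8]{FOOO}. Spin structures orient the determinant lines of Cauchy--Riemann operators on strips and disks, compatibly with gluing. Disk bubbles on the two sides of a strip contribute with opposite signs.
\end{enumerate}
We only orient spaces of strips and disks in $X\setminus\cD$. Their linearized operators will be compact perturbations of the usual ones, so (IV) applies unchanged.
\end{remark}

\section{Floer Homology for Minimal Maslov Number at Least $4$}\label{sec:def}

The assumption in the title is used only in the last paragraph of this section.

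\subsection{The Frames of a Map}

Write $z=s+it$, and let $\Delta$ be the closed unit disk. We consider maps $u:\Sigma\to X$, where $\Sigma$ is the strip $\bbS=\bbR\times[0,1]$, the half-plane $\bbH=\{t\ge0\}$, or $\bbC$. In these three cases put
\[
h(z)=t(1-t),\qquad h(z)=t,\qquad h(z)=\infty .
\]
Thus $h$ is comparable to the distance from $\partial\Sigma$ and does not exceed it. A map on $\bbH$ or $\bbC$ that extends over $\infty$ is called a {\it disk} or a {\it sphere}.

Our auxiliary data depend on a point of $\bbS$, so we give each $z\in\Sigma$ a {\it position} $\uz\in\bbS$. On the strip, $\uz=z$. On $\bbH$ or $\bbC$ the position is a constant, which records where the bubble is attached. Put $\hat u(z)=(\operatorname{Im}\uz,u(z))\in[0,1]\times X$, and extend $\hat u$ by a fixed constant outside $\Sigma$.

The $\omega$-compatible almost complex structures preserving $T\cD$ form a nonempty contractible space. Let $J$ be a family of them parametrized by $\bbS$, independent of $s$ near each end. On $T_{u(z)}X$, norms and multiplication by complex numbers refer to $J_{\uz}$.

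Let $G$ be the group of maps $g(w)=aw+b$ with $a\in\bbC^*$, $b\in\bbC$. Give it the left-invariant metric $(|da|^2+|db|^2)/|a|^2$. A {\it test function} is a smooth map $f:\bbC\times[0,1]\times X\to\bbR^4$ that vanishes when its first argument is outside $\Delta$. It determines
\[
F_u:G\to\bbR^4,\qquad F_u(g)=\int_\Delta f\bigl(w,\hat u(g(w))\bigr)\,dA(w).
\]
A change of variables gives
\begin{equation}\label{change}
F_u(gg')=|a'|^{-2}\int_\bbC f\bigl(g'^{-1}(w),\hat u(g(w))\bigr)\,dA(w).
\end{equation}
Derivatives in $g'$ fall on $f$ and not on $u$. Hence every derivative of $F_u$ is bounded by a constant depending only on $f$. Also, $F_u(g)$ is smooth in $(u,g)$, even for the $C^0$ topology on maps.

Fix a smooth $\chi:[0,\infty]\to[0,1]$ that vanishes exactly on $[0,2]$ and equals $1$ on $[3,\infty]$.

\begin{definition}
An {\it $f$-frame} of $u$ is an element $g\in G$ such that
\[
F_u(g)=0,\qquad |\det dF_u(g)|\ge2,\qquad h(b)\ge2|a|.
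\]
Its {\it center} is $b$, its {\it window} is $g(\Delta)\subset\operatorname{int}\Sigma$, and its {\it weight} is
\[
q(g)=\chi(|\det dF_u(g)|)\,\chi(h(b)/|a|).
\]
It is {\it active} if $q(g)>0$.
\end{definition}

\begin{lemma}\label{persist}
Let $\psi_n\in G$. Suppose that the domains of $u_n\circ\psi_n$ converge to the domain of $v$, and that $\hat u_n\circ\psi_n\to\hat v$ almost everywhere. If $g_n$ is an $f$-frame of $u_n$ and $\psi_n^{-1}g_n\to g$ in $G$, then $g$ is an $f$-frame of $v$ and the weights converge. Every active $f$-frame of $v$ is such a limit.
\end{lemma}
\begin{proof}
By \eqref{change} and dominated convergence, $F_{u_n}(\psi_n\,\cdot\,)\to F_v$ in $C^\infty_{\rm loc}$. The functions $h\circ\psi_n/|\psi_n'|$ converge to the function $h$ of the limit domain. This proves the first claim, and the implicit function theorem gives the second.
\end{proof}

Let $M_u(z)$ be the supremum of the averages of $|\partial_su|$ over closed round disks in $\Sigma$ containing $z$. The Hardy--Littlewood inequality gives a universal constant $K$ with $\|M_u\|\le K\|\partial_su\|$. Here and below $\|\cdot\|$ is the $L^2$ norm.

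\begin{lemma}\label{count}
There are positive constants $\delta,C$, depending only on $f$ and $J$, with the following properties. Distinct $f$-frames of $u$ are at distance at least $\delta$. Each of them satisfies
\begin{equation}\label{mass}
|a|^{-1}\int_{g(\Delta)}|\partial_su|\,dA\ge\delta .
\end{equation}
For $p=1,2$, the sum over $f$-frames whose window contains $z$ satisfies
\begin{equation}\label{sum}
\sum|a|^{-p}\le C\,M_u(z)^p .
\end{equation}
In particular, $u$ has at most $CK^2\|\partial_su\|^2$ $f$-frames.
\end{lemma}
\begin{proof}
Since $dF_u$ is uniformly bounded, its inverse at a frame is uniformly bounded. Together with the bound on second derivatives, this separates the frames uniformly. It also bounds from below the derivative of $F_u$ along the unit vector $|a|\,\partial/\partial(\operatorname{Re}b)$. That derivative is $|a|\int_\Delta d_Xf(\partial_su\circ g)\,dA$, which gives \eqref{mass}.

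By \eqref{mass}, a frame whose window contains $z$ has $|a|^{-1}\le\pi M_u(z)/\delta$. For each integer $j$, the set of $g$ with $z\in g(\Delta)$ and $2^j\le|a|\le2^{j+1}$ is a left translate of a fixed compact set. It therefore contains a bounded number of frames, and summing a geometric series gives \eqref{sum}. For the last claim, integrate \eqref{sum} with $p=2$. Each frame contributes $\pi$ to the left side.
\end{proof}

\subsection{The Perturbed Equation}

\begin{definition}
A {\it configuration} $\mathbf u$ consists of a strip or a disk $u_0$ with $\|\partial_su_0\|<\infty$, called the {\it root}, and a finite tree of spheres $u_v$ growing from it. The point $\infty$ of $u_v$ is attached to a point $z_v\ne\infty$ in the interior of the domain of its parent, and the two maps agree at this {\it node}. The points $z_v$ on a given component are distinct, and a constant sphere carries at least two of them.

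The {\it foot} $b^\circ$ of a point $b$ is $b$ itself if $b$ lies on the root. Otherwise it is the point of the root where the tree containing $b$ is attached. A point has the same position as its foot.
\end{definition}

Let $\cV$ be the space of smooth maps $(w,x)\mapsto Z(w,x)\in T_xX$ on $\bbC\times X$ that vanish for $w\notin\Delta$ and are tangent to $\cD$ for $x\in\cD$. A {\it perturbation} $Y$ consists of a finite set $\cF$ of test functions and smooth maps
\[
Y_{f,k}:\bbS\to\cV\qquad(f\in\cF,\ k=0,1,2,\dots).
\]

An {\it ordering} $\prec$ of a configuration is a choice, for each $f\in\cF$, of a total order on the set of $f$-frames of all its components. List these frames as $g_0,g_1,\dots$, with $g_i(w)=a_iw+b_i$ and weights $q_i$. Define numbers $\kappa_{ij}\in(0,1]$, and numbers $p_{ik}$ by an identity of polynomials in $\theta$:
\begin{equation}\label{coeff}
\kappa_{ij}=\Bigl(1+\frac{|b_i^\circ-b_j^\circ|^2}{h(b_i^\circ)h(b_j^\circ)}\Bigr)^{-1},\qquad
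\sum_kp_{ik}\theta^k=q_i\prod_{j<i}\bigl(1-q_j\kappa_{ij}+q_j\kappa_{ij}\theta\bigr).
\end{equation}
The following properties are immediate, and they are the reason for this formula.
\begin{enumerate}
\item[(P1)] We have $p_{ik}\ge0$ and $\sum_kp_{ik}=q_i\le1$.
\item[(P2)] The frame $g_j$ has no effect on $p_{ik}$ when $q_j\kappa_{ij}$ is set to $0$.
\item[(P3)] If the inactive frames are deleted, then $p_{ik}=0$ for $k>i$, and $p_{ii}>0$.
\end{enumerate}
On a component $u$ of the configuration put
\begin{equation}\label{nu}
\nu(z)=\sum_{f\in\cF}\ \sum_{i}\ \sum_k p_{ik}\,\bar a_i^{-1}\,Y_{f,k}(\uz)\bigl(g_i^{-1}(z),u(z)\bigr),
\end{equation}
where $i$ runs over the $f$-frames of that component. Our equation is
\begin{equation}\label{floer}
\partial_su+J(\partial_tu-X_H)=\nu .
\end{equation}
Here $H$ is a Hamiltonian depending on $z\in\bbS$, with $\omega(X_H,\cdot)=dH$, and the term $X_H$ is omitted on disks and spheres. We regard both sides as $(0,1)$-forms evaluated on $\partial_s$. The factor $\bar a_i^{-1}$ makes the equation on disks and spheres invariant under affine reparametrization.

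A {\it solution} is a pair $(\mathbf u,\prec)$ satisfying \eqref{floer} on every component. Its {\it multiplicity} is the reciprocal of the number of orderings of $\mathbf u$. Once the frames and the $p_{ik}$ are frozen, \eqref{floer} is an ordinary Floer equation with an inhomogeneous term compactly supported in $\operatorname{int}\Sigma$. So solutions have the usual regularity and asymptotic behavior.

\begin{definition}
The perturbation $Y$ is {\it small} if there is $\epsilon<1/(2K)$ such that
\[
\sum_{f\in\cF}\ \sum_{f\text{-frames }g}|a|^{-1}\sup_k\bigl|Y_{f,k}(\uz)(g^{-1}(z),u(z))\bigr|\le\epsilon\,M_u(z)
\]
for all maps $u$ on the three domains, all positions, and all $z$.
\end{definition}

By \eqref{sum}, smallness survives changes of $Y$ that are sufficiently small in $C^0$, uniformly in $k$. It holds for $Y=0$. It is preserved by convex combinations, whose coefficients may depend on the position. The inequality at $z$ involves $J$ only within distance $1$ of $\uz$. {\it All perturbations below are small.} By (P1), every component then satisfies
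\begin{equation}\label{half}
\|\nu\|\le\tfrac12\|\partial_su\|.
\end{equation}

To describe \eqref{floer} near $\mathbf u$, let the attaching points vary, and let the components vary independently in the Sobolev class $W^{\ell,2}$, with $\ell$ large. Each frame of $\mathbf u$ continues smoothly as a zero of $F$. A continuation that ceases to be a frame has weight zero. Thus each ordering of $\mathbf u$ turns \eqref{floer} into a smooth Fredholm equation near $\mathbf u$, which we call a {\it branch}.

\begin{lemma}\label{branch}
If $\mathbf u'$ is close to $\mathbf u$, then every frame of $\mathbf u'$ is the continuation of a frame of $\mathbf u$. The germs at $\mathbf u'$ of the branches of $\mathbf u$ are the branches of $\mathbf u'$, each repeated the same number of times.
\end{lemma}
\begin{proof}
Let $u_n\to u$ on one component, and let $g_n$ be an $f$-frame of $u_n$. Then $|\partial_su_n|\to|\partial_su|$ in $L^2$. The functions $|a|^{-1}1_{g(\Delta)}$ have constant $L^2$ norm and tend weakly to $0$ as $g$ leaves compact subsets of $G$. So by \eqref{mass} the $g_n$ stay in a compact set. Their limit points are frames of $u$ by Lemma \ref{persist}, which proves the first claim.

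A continuation that is not a frame of $\mathbf u'$ has weight identically zero near $\mathbf u'$, and can be deleted by (P2). Finally, all total orders on a subset of a finite set have the same number of extensions.
\end{proof}

\subsection{The Moduli Spaces and the Floer Complex}

We study three kinds of {\it problems}. In the first two, the root is a strip with $u_0(s,0)\in L_0$ and $u_0(s,1)\in L_1$. It converges as $s\to\pm\infty$ to Hamiltonian chords $x^\pm$ from $L_0$ to $L_1$.
\begin{enumerate}
\item[(F)] A {\it Floer datum} $\mathfrak d=(J,H,Y)$ is independent of $s$, and its chords are nondegenerate. The group $\Aut$ consists of the translations.
\item[(C)] A {\it continuation datum} from $\mathfrak d^-$ to $\mathfrak d^+$ has $(J,H)=(J^\pm,H^\pm)$ for $\pm s\gg0$, and $Y_{f,k}\to Y^\pm_{f,k}$ in $C^\infty$ as $s\to\pm\infty$. On the root we add to $\nu$ a term $Y_*(z,u_0(z))$, where $Y_*$ is tangent to $\cD$ and has compact support in $\operatorname{int}\bbS\times X$. The group $\Aut$ is trivial.
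\item[(D)] A {\it disk problem} is given by a Lagrangian $L$, a point $x\in L$, and $(J,Y)$ at one fixed position. The root is a disk on $L$ with $u_0(\infty)=x$, and the total Maslov index of the configuration is $2$. The group $\Aut$ consists of the affine automorphisms of $\bbH$.
\end{enumerate}
We also allow {\it families} of problems (C), with fixed $\mathfrak d^\pm$, or (D), parametrized by $\lambda\in[0,1]$. Adding a test function $f$ with all $Y_{f,k}=0$ merely repeats every branch equally often. We do so freely, so that data which are being compared have the same $\cF$.

The {\it energy} $\cE$ of a disk or sphere is its symplectic area. For a strip it is
\[
\cE(u)=\int u^*\omega+\int_0^1H^+_t(x^+(t))\,dt-\int_0^1H^-_t(x^-(t))\,dt .
\]
For a component of a solution, \eqref{floer} and \eqref{half} give
\begin{equation}\label{energy}
\cE(u)=\|\partial_su\|^2-\langle\partial_su,\nu\rangle\ge\tfrac12\|\partial_su\|^2 .
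\end{equation}
The one exception is the root in (C), where the terms $\partial_sH$ and $Y_*$ weaken this to $\cE(u)\ge\frac14\|\partial_su\|^2-{\rm const}$.

Let $\ind u_0$ be the Fredholm index of the root. In (D) it includes the point constraint, and so equals $\mu(u_0)$. The {\it expected dimension} of a configuration is
\[
d=\ind u_0+2\sum_vc_1(u_v)-\dim\Aut,
\]
increased by $1$ for a family.

\begin{definition}
A solution is {\it admissible} if its total intersection number with $\cD$ is zero, and every component not contained in $\cD$ meets $\cD$ only at nodes. A problem is {\it regular} if:
\begin{enumerate}
\item[(R1)] at every admissible solution without spheres, the linearization of the corresponding branch is surjective;
\item[(R2)] every admissible solution with a sphere has $d\ge2$.
\end{enumerate}
For a Floer datum we also require regularity of the disk problems that it induces at the endpoints of its chords. For (C) we require regularity of $\mathfrak d^\pm$, and for a family we require it at $\lambda=0,1$.
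\end{definition}

\begin{theorem}\label{thm:reg}
After enlarging $\cF$, any problem can be made regular by an arbitrarily $C^\infty$-small change of $Y$ and $Y_*$. Here the data $\mathfrak d^\pm$ and the endpoints of a family are assumed regular and are left unchanged. The change of $Y_*$ can be supported in any given disk in $\operatorname{int}\bbS$.
\end{theorem}

An admissible solution without spheres is just a solution with image in $X\setminus\cD$. Let $\cM_d$ be the set of these with expected dimension $d$, modulo $\Aut$. In (F) we omit the {\it stationary} strips, those with $\partial_su\equiv0$. For a regular problem, the {\it count} $\#$ of a finite subset of $\cM_0$ is the sum of the multiplicities of its elements, with the signs given by (IV).

\begin{theorem}\label{thm:ends}
For a regular problem, $\cM_0$ has finitely many elements below any given energy. For fixed asymptotics and total energy, the following terms, taken with the usual boundary signs, add up to zero:
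\begin{enumerate}
\item[(i)] for a family, the counts of rigid solutions at $\lambda=0$ and $\lambda=1$;
\item[(ii)] in {\rm(F)} and {\rm(C)}, the products of counts over all ways of breaking into two rigid strips;
\item[(iii)] in {\rm(F)}, when $x^-=x^+=x$, the counts of rigid disks on $L_0$ through $x(0)$ and on $L_1$ through $x(1)$.
\end{enumerate}
\end{theorem}

These theorems are proved in Sections \ref{sec:reg} and \ref{sec:ends}. Given a regular Floer datum $\mathfrak d$, let $CF(\mathfrak d)$ be the $\Lambda$-vector space with the chords as a basis. Write $\cM_0(x,y;E)$ for the part of $\cM_0$ running from $x$ to $y$ with energy $E$, and define
\begin{equation}\label{diff}
\partial[x]=\sum_{y,E}\#\cM_0(x,y;E)\,T^E[y].
\end{equation}
The coefficients lie in $\Lambda$ by the first part of Theorem \ref{thm:ends}. Under assumption (a), $X\setminus\cD$ contains no disk of Maslov index $2$ on $L_0$ or $L_1$. The second part then says that $\partial\circ\partial=0$. We define $HF(L_1,L_0;X\setminus\cD)$ to be the homology of this complex.

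\section{Construction of Regular Perturbations}\label{sec:reg}

\subsection{Existence of Active Frames}

\begin{lemma}\label{cover}
Given a compact set of almost complex structures, there is a finite set $\cF$ such that every nonconstant holomorphic sphere, and every nonconstant holomorphic disk on $L_0$ or $L_1$, has an active frame, whatever its position. Given $(J,H)$ as in {\rm(F)}, the same can be arranged for all nonstationary finite energy strips solving \eqref{floer} with $\nu=0$.
\end{lemma}
\begin{proof}
First let $v$ be any smooth map such that $\hat v$ is an immersion at some interior point. Choose $g\in G$ with $h(b)>3|a|$ such that $\hat v\circ g$ embeds $2\Delta$. Choose a smooth $P:[0,1]\times X\to\bbC$ with $P\circ\hat v\circ g={\rm id}$ on $2\Delta$. For a nonzero radial bump function $\beta\ge0$ supported in $\Delta$, put
\[
f(w,y)=\beta(w)\,(P(y)-w)\,(1,\bar w)\in\bbC^2 .
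\]
For $g'(w)=a'w+b'$ near the identity,
\[
F_v(gg')=\Bigl(b'\int\beta,\ (a'-1)\int\beta|w|^2\Bigr).
\]
So $g$ is an active $f$-frame once $\beta$ is multiplied by a large constant. Having an active frame is an open condition on $f$. Hence, if $f_1,f_2,\dots$ is a $C^\infty$-dense sequence of test functions, $v$ has an active $f_j$-frame for some $j$.

If the lemma fails, there are curves $u_n$ of one of the stated kinds with no active frame for $f_1,\dots,f_n$. We rescale them as in Brody's lemma \cite{Br}. Let $m_n=\max|\partial_su_n|$, and center $u_n$ at or near a point where the maximum is attained. Rescale by $m_n$, except for strips with $m_n$ bounded, which we only translate in $s$.

In this last case $m_n$ is bounded away from $0$. Indeed, if $m_n$ is small, all paths $u_n(s,\cdot)$ are close to a single chord. Then $u_n$ is homotopic to a stationary strip and has zero energy.

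The resulting maps have bounded gradient. A subsequence converges in $C^\infty_{\rm loc}$ to a holomorphic plane or half-plane, or to a Floer strip, $v$, with $\partial_sv\not\equiv0$. Its energy may be infinite. In each case $\hat v$ is an immersion wherever $\partial_sv\ne0$; for strips this is because $\hat v$ records $t$. So $v$ has an active $f_j$-frame for some $j$. By Lemma \ref{persist}, so does $u_n$ for large $n$, a contradiction.
\end{proof}

\subsection{Tangency Conditions}

\begin{lemma}\label{positive}
Let $u$ be a component of a solution, not contained in $\cD$. Then $u^{-1}(\cD)$ is finite. At each of its points the local intersection number $m$ is positive. If $(x',y)$ is a chart there with $y\in\bbR^2$ and $\cD=\{y=0\}$, then $y\circ u$ vanishes to order $m$.
\end{lemma}
\begin{proof}
Freeze the frames and the $p_{ik}$. Since $J$ preserves $T\cD$ and the inhomogeneous term is tangent to $\cD$, the $y$-component of \eqref{floer} can be written as
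\[
\partial_sy+j(z)\partial_ty+A(z)y=0,
\]
where $j(z)$ is the complex structure on the normal bundle of $\cD$. Now apply (I).
\end{proof}

We will impose these vanishing conditions using derivatives in one real direction only.

\begin{lemma}\label{jets}
Let $D:W^{\ell,2}\to W^{\ell-1,2}$ be a real linear Fredholm Cauchy--Riemann operator on a sphere, disk or strip, with totally real boundary conditions. On the disk, sections may be required to vanish at a boundary point. Let $\cW$ be a space of forms containing all smooth forms supported in some nonempty open set. At distinct interior points $z_j$, choose trivializations and holomorphic coordinates $\sigma+i\tau$. Then for $m<\ell$ the map
\[
(\xi,\zeta)\longmapsto\Bigl(D\xi+\zeta,\ \bigl(\partial_\sigma^r\xi(z_j)\bigr)_{j,\ 0\le r<m}\Bigr),\qquad\zeta\in\cW,
\]
is surjective.
\end{lemma}
\begin{proof}
The image is closed, because it contains the image of a Fredholm operator. Suppose a functional annihilates it, and let $\alpha^*$ be its first component. On the interior minus the $z_j$, the distribution $\alpha^*$ solves the adjoint equation, so it is smooth. It vanishes on an open set, and hence on this whole connected surface by (I). Therefore $\alpha^*$ kills every smooth compactly supported form that vanishes to order $\ell$ along the boundary and at the $z_j$.

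Let $\alpha$ be any smooth compactly supported form. The equation $D\xi=\alpha$ determines the normal derivatives of $\xi$ along a curve from the values of $\xi$ on that curve. So we can solve it to order $\ell$ along the boundary with zero boundary values, and to order $\ell$ at each $z_j$ with any prescribed values $e_{jr}$ of $\partial^r_\sigma\xi(z_j)$. Patch these to a section $\xi$. The functional vanishes on the image of $(\xi,0)$ and on $(D\xi-\alpha,0)$, hence on $(\alpha,(e_{jr}))$. Such pairs are dense.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{thm:reg}}

Enlarge $\cF$ by Lemma \ref{cover}. In (C), fix $g_*\in G$ with $g_*(\Delta)$ in the given disk, and treat $g_*$ below as an additional active frame of the root. A component of a solution with no active frame satisfies the unperturbed equation. It is therefore constant or stationary.

\smallskip
{\bf Step 1} ({\it Parameters}). Choose a separable Banach space $\cV_0$ with a continuous linear map to $\cV$ that has dense image. For example, take suitably weighted $\ell^1$ combinations of a dense sequence. Let $\eta=(\eta_{f,k},\eta_*)$ range over a small ball in the $\ell^1$ sum of copies of $\cV_0$. Replace $Y_{f,k}$ by $Y_{f,k}+\rho\,\eta_{f,k}$, and in (C) replace $Y_*$ by $Y_*+\rho\,\eta_*(g_*^{-1}(z),\cdot)$. Here $\rho=1$ in (F) and (D), and $\rho=e^{-s^2}$ in (C). For a family, multiply $\rho$ by $\lambda(1-\lambda)$; we need only consider $0<\lambda<1$.

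\smallskip
{\bf Step 2} ({\it Equations}). The {\it type} of an admissible solution records its tree, the homotopy classes of its components, the components and nodes that lie in $\cD$, and the local intersection numbers of the other components at the nodes. There are countably many types.

Near a given admissible solution, take as unknowns $\eta$, $\lambda$, the attaching points and the components. Spheres in $\cD$ are varied only as maps into $\cD$. Impose a branch of \eqref{floer} and the following conditions.
\begin{itemize}
\item At a node off $\cD$, the two values agree. These are $\dim X$ equations.
\item At a node on $\cD$, their $x'$-coordinates agree. These are $\dim X-2$ equations.
\item If a component $u\not\subset\cD$ has local intersection number $m$ at a node, then $\partial_\sigma^r(y\circ u)=0$ there for $0\le r<m$. These are $2m$ equations.
\end{itemize}
By Lemmas \ref{branch} and \ref{positive}, every nearby admissible solution of the same type satisfies one of these finitely many systems. The systems are as differentiable as we wish if $\ell$ is large.

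\smallskip
{\bf Step 3} ({\it Surjectivity}). We show that the linearized system is surjective at an admissible solution. Its image $I$ is closed, as it contains the image of a Fredholm operator.

For a component $u_v$, including the root, let $\cW_v$ be the space of sums
\[
\sum_i\bar a_i^{-1}Z_i\bigl(g_i^{-1}(z),u_v(z)\bigr),\qquad Z_i\in\cV,
\]
over its active frames. Put $\cW=\bigoplus_v\cW_v$. A variation $\dot\eta$ does not affect the conditions at the nodes, and at the $i$-th active $f$-frame it produces $Z_i=\rho\sum_kp_{ik}\dot\eta_{f,k}$. By (P3), this triangular system can be solved for all the active frames of the configuration at once. So these variations are dense in $\cW$, and $\cW\times\{0\}\subset I$.

A variation $(\xi_v)$ of the maps produces $D_v\xi_v$, where $D_v$ is the Cauchy--Riemann operator obtained by freezing the frames and the $p_{ik}$. It also produces terms from the motion of the frames and the $p_{ik}$, and these lie in $\cW$. Inactive frames contribute nothing, since a nonnegative weight has zero derivative where it vanishes. So it suffices to prescribe each $D_v\xi_v$ modulo $\cW_v$, together with the linearized conditions at the nodes.

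We choose the $\xi_v$ starting from the root, and satisfy each matching condition by the choice of $\xi_v(\infty)$ on the child. If $u_v$ has an active frame, then $\cW_v$ contains all smooth forms supported in the open window, from which we remove $u_v^{-1}(\cD)$ if $u_v\not\subset\cD$. Lemma \ref{jets} then provides $\xi_v$.

Otherwise $u_v$ is constant or stationary. It is contained in $\cD$ or disjoint from it, so it carries no tangency condition. For a root, $D_v$ is invertible. For a sphere, $\xi\mapsto(D_v\xi,\xi(\infty))$ is invertible. This proves surjectivity.

\smallskip
{\bf Step 4} ({\it Dimension count}). Cover the admissible solutions of each type, for all $\eta$, by countably many neighborhoods on which the systems are transverse to zero. By the Sard--Smale theorem they remain transverse when $\eta$ is fixed in a residual set. This gives (R1).

Consider an admissible solution with $V$ spheres, of which $V_\cD$ lie in $\cD$, and with $V'$ nodes off $\cD$. A sphere not in $\cD$ has index $\dim X+2c_1(u_v)$. For a sphere in $\cD$ this is lowered by $2+2\,u_v\cdot\cD$. For every other component, including the root, the tangency conditions lower the index by $2\,u_v\cdot\cD$, because all its intersections with $\cD$ are at nodes. The numbers $u_v\cdot\cD$ add up to zero. The attaching points contribute $2V$, and the matching conditions contribute $-V\dim X+2(V-V')$. So the system cuts out a manifold of dimension
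\[
d+\dim\Aut+4V-2(V_\cD+V').
\]

The reparametrization group $\Aut\times G^V$ preserves admissible solutions and their types. If $V>0$, it acts with discrete stabilizers. The manifold therefore contains a piece of an orbit of dimension $\dim\Aut+4V$, and
\begin{equation}\label{codim}
d\ge2(V_\cD+V').
\end{equation}
If $V>0$ and $V_\cD=0$, then no component meets $\cD$, by Lemma \ref{positive} and the vanishing of the total intersection number. In that case $V'=V>0$. So \eqref{codim} gives (R2). For a Floer datum, we also intersect with the residual sets of its finitely many disk problems.\qed

\section{Description of the Ends of the Moduli Spaces}\label{sec:ends}

\subsection{Limits of Solutions}

Cutting a broken stable map at its chords and boundary nodes divides it into configurations, which we call its {\it pieces}. A piece is {\it trivial} if it is a stationary strip or a constant disk, without spheres.

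\begin{prop}\label{compact}
Let $(u_n,\prec_n)$ be solutions without spheres, with image in $X\setminus\cD$ and bounded energy. The data may vary with $n$, provided that $\cF$ is fixed and the data converge in $C^\infty$. Then a subsequence converges to a broken stable map, each piece of which is an admissible solution of \eqref{floer} for the corresponding limit data. Every nontrivial disk piece has Maslov index at least $2$.
\end{prop}
\begin{proof}
By \eqref{energy} and Lemma \ref{count}, the number of frames is bounded. Pass to a subsequence so that for each $f$ this number is constant, and so that all weights converge. Define $\kappa_{ij}$ by \eqref{coeff} for every pair of frames, and assume these numbers converge too. The limit of $\kappa_{ij}$ is positive exactly when the two centers stay at bounded hyperbolic distance in $\Sigma$. This divides the frames into classes.

For each class, pick a center $b_n$ in it and use the coordinate $\zeta=(z-b_n)/h(b_n)$. The rescaled domains subconverge to a strip or a half-plane, which we keep as a component of the limit. Since $2|a|\le h(b)$ for every frame, the windows of this class stay in a compact subset of the interior. Let $B$ be a slightly larger compact region. The windows of other classes eventually miss $B$.

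Put $w_i=g_{n,i}^{-1}(z)$ for the $N$ frames of the class. Over $B$, consider the graph
\[
\zeta\longmapsto(\zeta,w_1,\dots,w_N,u_n)\in B\times(\mathbb P^1)^N\times X .
\]
Equation \eqref{floer} says that $(du_n)^{0,1}$ is the pullback of an antilinear $TX$-valued form $\gamma_n$ on this product. It is the sum of the terms
\[
\tfrac12\,d\bar w_i\sum_kp_{ik}\,Y_{f,k}(w_i,\cdot)
\]
and of the terms coming from $H$ and $Y_*$. The scales $a_i$ have disappeared, so $\gamma_n$ converges in $C^\infty$. The graph is holomorphic for the almost complex structure
\[
(\dot\zeta,\dot w,\dot x)\longmapsto\bigl(i\dot\zeta,\ i\dot w,\ J\dot x-2J\gamma_n(\dot\zeta,\dot w)\bigr).
\]
These structures converge, and they are tamed by $\omega$ plus large area forms on the other factors. The graphs have bounded area, by \eqref{half}, \eqref{energy} and the injectivity of each $w_i$. Outside the regions $B$, the term \eqref{nu} vanishes. So (II), applied to the graphs over these regions and to $u_n$ elsewhere, gives a limit. Each of its components is the limit of $u_n\circ\psi_n$ away from the nodes, for some $\psi_n\in G$.

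Next we identify the limit equation. Each $w_i$ covers $\Delta$ over its window, so it is nonconstant on some component. On that component $\psi_n^{-1}g_{n,i}$ converges in $G$. By Lemma \ref{persist} the limit is a frame with the limiting weight, and every active frame of the limit arises in this way. Distinct $f$-frames have distinct limits by Lemma \ref{count}. By \eqref{mass}, a sphere that is constant in $X$ has no frame. It is therefore constant in the product as well, and so has at least three nodes.

The number $\kappa_{ij}$ tends to $0$ for frames on different pieces. For frames on the same piece it tends to the value \eqref{coeff} computed from their feet. By (P2), each piece solves \eqref{floer} with the induced ordering. Any further inactive frames may be inserted anywhere in that ordering.

It remains to check admissibility. Suppose that a component not in $\cD$ meets $\cD$ at a point which is not a node. The intersection is positive by Lemma \ref{positive}, so it persists in $u_n$, which is impossible. Chords and boundary nodes lie off $\cD$. Cut $u_n$ along the corresponding necks and close up the parts near those chords and nodes. This gives, for each piece, a strip or disk {\it in $X\setminus\cD$} with the same energy, index and intersection number with $\cD$. So that intersection number is zero. A nontrivial disk piece has positive area by \eqref{energy}. Monotonicity in $X\setminus\cD$ and orientability now show that its Maslov index is at least $2$.
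\end{proof}

\subsection{Completion of the Proof of Theorem \ref{thm:ends}}\label{sub:glue}

{\bf Step 1} ({\it Possible limits}). Take a sequence in $\cM_d$ of bounded energy, with $d\le1$. Let $d_j$ be the expected dimensions of the nontrivial pieces of its limit that solve a problem (F). Let $\mu_j\ge2$ be the Maslov indices of the nontrivial disk pieces. In (C), let $d_*$ be the expected dimension of the continuation piece. By regularity, each of $d_j,d_*$ is nonnegative, and is at least $2$ if the piece has a sphere. Additivity of the index gives
\begin{align*}
d+1&=\textstyle\sum(d_j+1)+\sum\mu_j&&\text{in (F)},\\
d&=\textstyle d_*+\sum(d_j+1)+\sum\mu_j&&\text{in (C)},\\
2&=\textstyle\sum\mu_j&&\text{in (D)}.
\end{align*}

In (D) there is one nontrivial piece, and by stability no other piece. It solves the same problem, so it has no sphere by (R2). In (F) and (C), no strip piece has a sphere. A disk piece occurs only in (F) with $d=1$, and then it has Maslov index $2$ and is attached to a stationary strip. It solves one of the regular disk problems of the datum, so it too has no sphere.

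Thus for $d=0$ a subsequence converges in $\cM_0$. By Lemma \ref{branch} and (R1), rigid solutions are isolated, which proves finiteness. For $d=1$, the only degenerate limits are the finitely many pairs $(u_1,u_2)$ listed in (ii) and (iii).

\smallskip
{\bf Step 2} ({\it Gluing}). Fix such a pair, and let $R$ be the neck length. For maps converging to this pair, $|\partial_su|$ differs by $o(1)$ in $L^2$ from a sum of translated or rescaled copies of $|\partial_su_1|$ and $|\partial_su_2|$. As in Lemma \ref{branch}, all their frames are continuations of frames of $u_1$ or $u_2$. So the branches near the pair are indexed by the orderings of the union of these two sets of frames.

Fix one such ordering, and let $\nu_R$ be the corresponding term. There are fixed compact sets $Q_1,Q_2$ in the interiors of the two domains such that $\nu_R$ is supported in $Q_1\sqcup Q_2$ and depends only on the restriction of the map to this set. As $R\to\infty$, the $\kappa_{ij}$ that couple $Q_1$ to $Q_2$ tend to zero with their derivatives. Hence $\nu_R$ converges, with its first two derivatives in the map, to the pair of terms given by the restricted orderings $\prec_1,\prec_2$. Unless both $(u_i,\prec_i)$ are solutions, this branch has no zeros near the pair.

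If both are solutions, they are regular and rigid, and the proof of (III) applies. That proof is the implicit function theorem together with three estimates: the error of the preglued map tends to zero, the linearization has a uniformly bounded right inverse, and the linearization is uniformly Lipschitz. The first and third persist by the convergence just noted. The approximate right inverse is made from those of $(u_1,\prec_1)$ and $(u_2,\prec_2)$, using cutoff functions that are constant on each $Q_i$. These commute with the derivative of the limiting term, so $\nu_R$ adds only $o(1)$ to the usual error.

On the neck the equation is unperturbed, so the usual decay estimate shows that every nearby solution comes from gluing. The branch therefore has exactly one end at the pair, with the sign given by (IV). Every pair $(\prec_1,\prec_2)$ has the same number of extensions to the union. So the total multiplicity of its ends is the product of the two multiplicities.

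\smallskip
{\bf Step 3} ({\it The ends cancel}). Let $\mathcal N$ be the space of maps, modulo $\Aut$, underlying the part of $\cM_1$ with the given asymptotics and energy. In a local slice for the free action of $\Aut$, it is the union of the zero sets of finitely many branches. These are oriented arcs with multiplicities, and they have boundary only at $\lambda=0,1$. Changes of slice are smooth along the arcs, since solutions are smooth.

For functions $\phi_1,\phi_2$ that are smooth along the arcs, with $\phi_1$ supported in one slice, define $\int\phi_1\,d\phi_2$ as the weighted sum of the integrals over the arcs. By Lemma \ref{branch} this does not depend on the local description. Bump functions on the slices give partitions of unity, so $\int_{\mathcal N}d\phi$ is defined for compactly supported $\phi$.

Write $\phi$ as a sum of functions supported in slices, and integrate along each arc. This shows that $\int_{\mathcal N}d\phi$ is the signed, weighted sum of the values of $\phi$ at $\lambda=0,1$. Now take $\phi$ equal to $1$ except far out on the ends found in Step 2. Then $d\phi$ is supported on those ends, and the integral is minus their signed, weighted number. This is the required identity.\qed

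\section{Lagrangians with Minimal Maslov Number $2$}\label{sec:two}

For a regular disk problem on $L$, let $\cM_0(E)$ be the set of rigid solutions of area $E$. Define the {\it disk potential}
\[
\PO_L=\sum_E\#\cM_0(E)\,T^E .
\]
By monotonicity the sum has at most one term.

\begin{lemma}\label{potential}
The potential $\PO_L$ does not depend on the point of $L$ or on $(J,Y)$. It is invariant under Hamiltonian isotopy.
\end{lemma}
\begin{proof}
Join two regular disk problems by a family: scale $Y$ to zero, move $J$ and the point, and then scale up the other perturbation. Make the family regular by Theorem \ref{thm:reg}. Theorem \ref{thm:ends} shows that the two counts agree. A Hamiltonian diffeomorphism $\psi$ is the identity near $\cD$. So it carries a regular disk problem for $L$ to one for $\psi(L)$ with the same count.
\end{proof}

By Theorem \ref{thm:ends}, Lemma \ref{potential} and (IV), the operator \eqref{diff} satisfies
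\begin{equation}
\partial\circ\partial=\pm(\PO_{L_1}-\PO_{L_0})\,{\rm id},
\end{equation}
with a sign fixed by conventions. Whenever the two potentials agree, we define $HF(L_1,L_0;X\setminus\cD)$ as the homology of $CF(\mathfrak d)$. By Lemma \ref{potential} this includes case (b).

\section{Proof of the Main Theorem}\label{sec:main}

Throughout this section $\PO_{L_0}=\PO_{L_1}$.

\subsection{Independence of Choices and Hamiltonian Invariance}\label{sub:inv}

\begin{prop}\label{indep}
The complexes $CF(\mathfrak d)$ of any two regular Floer data are chain homotopy equivalent, canonically up to homotopy.
\end{prop}
\begin{proof}
Given $\mathfrak d^\pm$, let $(J,H)$ interpolate between $(J^\pm,H^\pm)$ over a bounded interval of $s$. Let $Y$ equal $Y^\pm$ near the ends, and cut it off so that it vanishes within distance $2$ of this interval. This $Y$ is small. By Theorem \ref{thm:reg} we obtain a regular continuation datum $\mathfrak c$. Its counts define a map $\Phi_{\mathfrak c}$ by the formula \eqref{diff}. Theorem \ref{thm:ends} says that this is a chain map.

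Any two continuation data are joined by a family. First deform both perturbations linearly to one that is cut off as above, for a sufficiently large interval. Then deform $(J,H,Y_*)$ inside the interval. Theorems \ref{thm:reg} and \ref{thm:ends} give a chain homotopy, so the homotopy class of $\Phi_{\mathfrak c}$ depends only on $\mathfrak d^\pm$.

A regular Floer datum is also regular as a continuation datum. Its rigid solutions are then the stationary strips. These have no frames and hence have multiplicity $1$, so the resulting map is the identity.

It remains to prove the composition law. Let $\mathfrak c_R$ be the concatenation of regular data $\mathfrak c$ and $\mathfrak c'$ at distance $R$, with the perturbations patched by a convex combination in the middle. By Lemma \ref{cover}, one set $\cF$ serves for all $R$. Make $\mathfrak c_R$ regular by a change that tends to zero as $R\to\infty$, altering $Y_*$ only on a fixed disk in the part coming from $\mathfrak c$.

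Fix $E$. Proposition \ref{compact} and Step 1 of Subsection \ref{sub:glue} apply as $R\to\infty$. They show that rigid solutions for $\mathfrak c_R$ of energy at most $E$ converge to pairs of rigid solutions for $\mathfrak c$ and $\mathfrak c'$. Step 2, with $R$ now prescribed, shows that for large $R$ the maps $\Phi_{\mathfrak c_R}$ and $\Phi_{\mathfrak c'}\Phi_{\mathfrak c}$ agree up to order $T^E$.

Thus $\Phi_{\mathfrak c_R}\to\Phi_{\mathfrak c'}\Phi_{\mathfrak c}$ in the $T$-adic topology. The maps $\Phi_{\mathfrak c_R}$ lie in a single chain homotopy class. This class is an affine subspace of a finite-dimensional $\Lambda$-vector space, so it is closed and contains the limit.
\end{proof}

If $L_0$ and $L_1$ are transverse, we may take $H=0$. The chords are then the points of $L_0\cap L_1$, which proves Item (1) of Theorem \ref{main}.

For Item (2), let $L_i'$ be Hamiltonian isotopic to $L_i$. Choose a path $\psi_t$ of Hamiltonian diffeomorphisms, generated by $H^\psi_t$, with $\psi_0(L_0)=L_0'$ and $\psi_1(L_1)=L_1'$. Push $J$, $Y$ and the test functions forward by $\psi_t$, and replace $H_t$ by $H_t\circ\psi_t^{-1}+H_t^\psi$. The substitution $u'(z)=\psi_{\operatorname{Im}\uz}(u(z))$ preserves frames, weights and $|\partial_su|$. It identifies the solutions for the two data, with their energies and signs. So the new datum is regular and the two complexes are isomorphic. Item (2) now follows from Proposition \ref{indep}.

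\subsection{Floer Homology with Rational Coefficients}\label{sub:Q}

The complex and the continuation maps split over the components $o$ of the space of paths in $X\setminus\cD$ from $L_0$ to $L_1$. Call $o$ {\it monotone} if $\omega=c\mu$ on all loops in $o$, viewed as annuli. In that case there is a function $A$ on the chords in $o$ such that
\[
\cE(u)=c\ind u+A(x^-)-A(x^+)
\]
for all strips in $X\setminus\cD$ between them. So the sum \eqref{diff} is finite on $o$, and setting $T=1$ gives an operator $\partial_\bbQ$ over $\bbQ$. In the basis $T^{-A(x)}[x]$ we have $\partial=T^c\partial_\bbQ$. Hence $\partial_\bbQ^2=0$, and its homology tensored with $\Lambda$ is the summand of $HF$ belonging to $o$.

If $L_1$ is simply connected, cap off each annulus by a disk in $L_1$. Monotonicity of $L_0$ then shows that every $o$ is monotone.

In case (b), the substitution in Subsection \ref{sub:inv} reduces us to $L_0=L_1=L$. Let $o_0$ be the component of the constant paths. A loop in $o_0$ based at a constant path is a disk in $X\setminus\cD$ with boundary on $L$, so $o_0$ is monotone. For a $C^1$-small $H$ all chords lie in $o_0$, so the other summands of $HF$ vanish. We use $o_0$ alone to define the rational complex.

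In both cases we obtain a rational Floer homology group satisfying
\[
HF(L_1,L_0;X\setminus\cD;\bbQ)\otimes_\bbQ\Lambda\cong HF(L_1,L_0;X\setminus\cD).
\]
Items (1) and (2) for it follow by comparing dimensions. This proves Item (3).

\subsection{The Spectral Sequence}\label{sub:ss}

Let $L_0=L_1=L$, and choose a Morse--Smale pair of a function $\varphi$ and a metric on $L$. Identify a neighborhood of $L$ in $X\setminus\cD$ with a neighborhood of the zero section of $T^*L$. Near $L$, let $J$ be the almost complex structure induced by the metric, and let $H$ be the pullback of $-\epsilon\varphi$. Cut $H$ off away from $L$, and put $e=\epsilon(\max\varphi-\min\varphi)$.

We recall Floer's theorem \cite{Fl89} in the local form used in \cite{Oh96}. For small $\epsilon$, the chords are the critical points of $\varphi$. The unperturbed Floer strips of energy at most $e$ stay near $L$, and are precisely the negative gradient lines of $\epsilon\varphi$, regarded as strips independent of $t$. They are regular. With the same spin structure on both sides, their signs under (IV) are those of the Morse complex. We also take $e$ smaller than $2c$, and smaller than the area of any nonconstant $J$-holomorphic sphere or disk on $L$.

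A strip $u$ in $X\setminus\cD$ from $x$ to $y$ closes up to a disk on $L$. If $2k$ is its Maslov index and $|\cdot|$ denotes the Morse index, then
\[
\ind u=|x|-|y|+2k,\qquad\cE(u)=2ck+\epsilon(\varphi(x)-\varphi(y)).
\]
Solutions have nonnegative energy, so $k\ge0$. On the rational Morse chain group $C$ we therefore have
\[
\partial_\bbQ=\partial_0+\partial_1+\cdots,\qquad\deg\partial_k=2k-1 .
\]

We claim that $\partial_0$ is the Morse differential if the regular perturbation $Y$ is close enough to zero. Fix $\cF$ and take regular perturbations $Y_n\to0$. The strips counted by $\partial_0$ have energy at most $e$. By Proposition \ref{compact} they subconverge to gradient lines, since bubbling is excluded by energy and breaking by index. Conversely, near each rigid gradient line, the implicit function theorem gives every branch exactly one solution modulo translation, with the same sign. The multiplicities of the branches add up to $1$, which proves the claim.

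We finish with a variant of the filtration in \cite[Section 5.3]{DF3}:
\[
\mathfrak F_i=\ker(\partial_0|_{C_i})\oplus\bigoplus_{j>i}C_j .
\]
This is a finite decreasing filtration by subcomplexes, and
\[
\mathfrak F_i/\mathfrak F_{i+1}=\bigl(C_{i+1}/\ker\partial_0\bigr)\oplus\ker(\partial_0|_{C_i}).
\]
The relation $\partial_0\partial_1+\partial_1\partial_0=0$ shows that $\partial_1$ induces zero on this quotient, and the higher $\partial_k$ do so for degree reasons. So the induced differential is $\partial_0$, mapping the first summand injectively to the second. Its homology is $H_i(L;\bbQ)$. As in \cite{DF3}, we number the pages so that the homology of the associated graded complex is $E^2$. The spectral sequence converges to $HF(L,L;X\setminus\cD;\bbQ)$. This proves Item (4) and completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{components}
For disconnected Lagrangians, define $HF$ as the direct sum over the pairs of components that have equal potentials. In case (a) these are all the pairs. The arguments above apply to each pair. Distinct components of one Lagrangian are disjoint and so contribute zero. Hence Theorem \ref{main} holds in this generality as well.
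\end{remark}

\section{Possible Extensions}

If the datum with $Y=0$ is regular, our complex is the usual Floer complex of strips in $X\setminus\cD$. In general we expect its homology to agree with the group defined by Kuranishi structures in \cite{DF3}. We have not proved this comparison, and Theorem \ref{main} does not depend on it.

Daemi and Fukaya conjecture a version of the theorem for normal crossing divisors. The definition of frames does not involve $\cD$, so it is available there too. The count \eqref{codim}, however, uses the smoothness of $\cD$. A sphere attached at a deep stratum would require further matching conditions, such as those in \cite{Te}.

\end{document}
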